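\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Rational Interpolation and Deformed Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baerman, Grassi and Ravazzini proved quantization conditions, given by sums over a Weyl orbit, for the Fourier transform of a deformed Schr\"odinger equation. Their proof rests on the solution of a connection problem between two irregular singularities. We give a short, self-contained proof that uses no asymptotic theory of differential equations. A square-integrable solution determines two periodic Wronskians, a Liouville argument shows that they are polynomials, and the Weyl sum is the determinant of the interpolation problem that these polynomials solve. The same argument gives the corresponding statement for the difference equation and extends to coinciding Floquet multipliers.
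\end{abstract}

\section{Introduction}

This paper is about the square-integrable solutions of the differential equation
\begin{equation}\label{eq:ode}
\Bigl(t(-\ri\hbar\partial_x)+\Lambda^N(\re^{x}+\re^{-x})\Bigr)\phi(x)=0\,,\qquad
t(\lambda)=\lambda^N+\sum_{k=2}^{N}(-1)^ku_k\lambda^{N-k}=\prod_{k=1}^N(\lambda-\tau_k)\,,
\end{equation}
where $N\ge2$, $\Lambda,\hbar>0$ and $u_k\in\BC$.

For $N=2$ this is the modified Mathieu equation, and a bound state occurs when the solution decaying at $-\infty$ is proportional to the one decaying at $+\infty$. For larger $N$ one has to decide when two subspaces of an $N$-dimensional solution space intersect. The Fourier transform of \eqref{eq:ode}, on the other hand, is of second order for every $N$:
\begin{equation}\label{eq:diff}
\Lambda^N\bigl(\Psi(y+\ri\hbar)+\Psi(y-\ri\hbar)\bigr)+t(y)\Psi(y)=0\,.
\end{equation}
This is the deformed Schr\"odinger equation of \cite{GM}. Up to an exponential factor in $\Psi$, it is also the Baxter equation of the closed Toda chain.

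Grassi and Mari\~no \cite{GM} conjectured exact quantization conditions for \eqref{eq:diff}, and Fran\c cois, Grassi and Pedroni \cite{FGP} constructed eigenfunctions, assuming certain analytic properties of gauge theory partition functions. Baerman, Grassi and Ravazzini \cite{BGR} then proved the conditions in terms of monodromy data, and found a further one for odd $N$. They obtain each condition as a minor of the connection matrix of \eqref{eq:ode}. The analytic input is taken from \cite{BRT}: the construction of maximally decaying solutions, their asymptotics in sectors of opening $2\pi(N+1)$, and their expansion in Floquet bases.

Our aim is to prove the main theorem of \cite{BGR} without this input. The starting point is that the Fourier transform of \emph{any} $L^2$ solution of \eqref{eq:ode} is entire and grows at most polynomially in strips. Its Wronskians with two standard solutions of the Baxter equation are therefore polynomials $p_\pm$ in an exponential variable. The solution can be recovered from $p_\pm$, and the only constraints on them are degree bounds and the $N$ linear equations
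\[
p_+(\re^{2\pi\ri\sigma_j})=\re^{2\pi\ri\eta_j}\,p_-(\re^{2\pi\ri\sigma_j})\,,\qquad j=1,\dots,N\,,
\]
where $\sigma_j,\eta_j$ are the monodromy data. The quantization condition says that this system is singular. We use only textbook facts, chiefly Stirling's formula, Cauchy's estimates, Plancherel's theorem and the Laplace expansion of a determinant.

The paper is organized as follows. Section~\ref{sec:main} states the results and Section~\ref{sec:earlier} relates the method to earlier work. Section~\ref{sec:baxter} classifies the relevant solutions of the difference equation. The theorem is proved in Section~\ref{sec:proof} and its corollary in Section~\ref{sec:cor}, and Section~\ref{sec:outlook} concludes. Appendix~\ref{app:roots} fixes the root system conventions. Appendix~\ref{app:floquet} discusses Floquet solutions and coinciding multipliers.

\section{Main Results}\label{sec:main}

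We define the monodromy data as in \cite[App.~B]{BGR}. Let $K_\pm(\lambda)$ be the half-infinite tridiagonal determinant whose $n$-th row, $n\ge1$, has the entries $\Lambda^{2N}/t(\lambda\pm\ri n\hbar)$, $1$ and $1/t(\lambda\pm\ri n\hbar)$ to the left of, on and to the right of the diagonal. Gutzwiller's functions are
\begin{equation}\label{eq:Q}
Q^\pm(\lambda)=\Bigl(\frac{\hbar}{\Lambda}\Bigr)^{\pm\ri N\lambda/\hbar}
\frac{\re^{-N\pi\lambda/\hbar}K_\pm(\lambda)}{\prod_{k=1}^N\Gamma\bigl(1\mp\ri(\lambda-\tau_k)/\hbar\bigr)}\,.
\end{equation}
The zeros of the quantum Wronskian $Q^+(\lambda)Q^-(\lambda+\ri\hbar)-Q^-(\lambda)Q^+(\lambda+\ri\hbar)$ are the points $-\ri\hbar(\sigma_j+n)$, with $j=1,\dots,N$, $n\in\BZ$ and $\sum_j\sigma_j=0$. At these points $Q^+=\zeta_jQ^-$ for constants $\zeta_j\ne0$. Both facts are proved in Lemma~\ref{lem:W}. We write
\[
\Sigma_j=\re^{2\pi\ri\sigma_j}\,,\qquad \zeta_j=\re^{2\pi\ri\eta_j}\,,\qquad
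\bs\sigma=\sum_j\sigma_j\bs e_j\,,\qquad \bs\eta=\sum_j\eta_j\bs e_j\,.
\]
The normalization $\sum_j\eta_j=0$ of \cite{BGR} will not be needed. With $M=\lceil N/2\rceil$ and the notation of Appendix~\ref{app:roots}, set
\begin{equation}\label{eq:D}
\cD(\bs v)=\sum_{\bs n\in\mathcal W_N\cdot\bs\lambda_M}
\frac{\exp(\ri\pi\,\bs v\cdot\bs n)}{\prod_{\bs\alpha\in\Delta_+}\bigl(2\sin(\pi\,\bs\sigma\cdot\bs\alpha)\bigr)^{(\bs n\cdot\bs\alpha)^2}}\,.
\end{equation}
This expression, like those in \cite{BGR}, is defined when the $\Sigma_j$ are distinct. We assume so in the main text and remove the assumption in Appendix~\ref{app:floquet}. We call a function \emph{rapidly decaying} at $+\infty$ or $-\infty$ if it is $O(\re^{-c|x|})$ there for every $c>0$.

\begin{theorem}[{\cite[Theorem 1]{BGR}}]\label{thm}
Let $N\ge2$.

\smallskip\noindent\textbf{Part I:} For even $N$, equation \eqref{eq:ode} has a non-zero solution in $L^2(\BR)$ if and only if
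\begin{equation}\label{eq:even}
\cD(2\bs\eta-\bs\rho)=0\,.
\end{equation}
Every such solution obeys $|\phi(x)|\le C\exp(-c\,\re^{|x|/N})$ on $\BR$ for some $C,c>0$.

\smallskip\noindent\textbf{Part II:} Let $N$ be odd.

\smallskip\noindent\underline{Case 1}: Equation \eqref{eq:ode} has a non-zero solution in $L^2(\BR)$ that decays rapidly at $+\infty$ if and only if
\begin{equation}\label{eq:odd1}
\cD(2\bs\eta-\bs\rho+\bs\sigma)=0\,.
\end{equation}
\underline{Case 2}: It has a non-zero solution in $L^2(\BR)$ that decays rapidly at $-\infty$ if and only if
\begin{equation}\label{eq:odd2}
\cD(-2\bs\eta-\bs\rho+\bs\sigma)=0\,.
\end{equation}
\end{theorem}

The proof also gives the following statement about \eqref{eq:diff}. Strips are always closed and of finite width.

\begin{corollary}\label{cor}
Let $N\ge2$.

\smallskip\noindent\textbf{Part I:} For even $N$, condition \eqref{eq:even} holds if and only if \eqref{eq:diff} has a non-zero entire solution that is bounded on every horizontal strip. Any such solution is $O(\re^{-c|\Re y|})$ for every $c<\pi/\hbar$, uniformly on horizontal strips.

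\smallskip\noindent\textbf{Part II:} For odd $N$, condition \eqref{eq:odd1} (upper signs) or \eqref{eq:odd2} (lower signs) holds if and only if \eqref{eq:diff} has a non-zero entire solution that is bounded on every horizontal strip within some half-plane $\pm\Im y>\alpha_0$. Any such solution satisfies
\begin{equation}\label{eq:power}
\Psi(y)=O\bigl(|\Re y|^{-N/2\,\mp\, N\Im y/\hbar}\bigr)\,,\qquad |\Re y|\to\infty\,,
\end{equation}
uniformly on horizontal strips. In particular it lies in $L^2(\BR+\ri\alpha)$ for $\pm\alpha>-\frac\hbar2(1-\frac1N)$, and in $L^1(\BR+\ri\alpha)$ for $\pm\alpha>-\frac\hbar2(1-\frac2N)$.
\end{corollary}

This contains \cite[Corollary 1]{BGR}. The $L^1$ region is the larger one anticipated in the footnotes to that corollary.

\section{Relation to Earlier Work}\label{sec:earlier}

The tools we use come from the Toda chain. The functions $Q^\pm$ are due to Gutzwiller \cite{Gutz}. Pasquier and Gaudin \cite{PG} divided a constant linear combination of them by a product of hyperbolic sines and required the poles to cancel, which gives $\zeta_1=\dots=\zeta_N$. An \cite{An} proved that the Toda quantization conditions are necessary as well as sufficient. Our Lemmas~\ref{lem:f} and~\ref{lem:W} are known, and so is the expansion of a meromorphic solution in $Q^\pm$ with periodic coefficients; see Kozlowski and Teschner \cite[App.~A]{KT}. We include the short proofs. Determining such periodic coefficients from analyticity and growth is a familiar device, used for other difference equations in \cite{BKP} and \cite[App.~C]{GPRST}.

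For \eqref{eq:diff} itself, the closest precedent is \cite{FGP}. There entire solutions are built from two defect partition functions with periodic coefficients, and the decay rates in Corollary~\ref{cor} already appear. Formula \eqref{eq:inverse} below has the same shape. Finally, the linear problem that we arrive at is Cauchy's rational interpolation problem, whose solution by sums over subsets is classical; see \cite{DKS}.

What we add is the observation that these tools account for \emph{all} $L^2$ solutions of \eqref{eq:ode}, with the boundary conditions becoming degree bounds (Propositions~\ref{prop:class} and~\ref{prop:L2}). This replaces the asymptotic analysis and the connection matrix in \cite{BGR,BRT}, as well as the separate Paley--Wiener argument for the corollary. The identification of $\bs\eta$ with a derivative of the Nekrasov--Shatashvili free energy \cite{KT,BRT} is needed to compare with \cite{GM}. It is not part of Theorem~\ref{thm}, and we neither use nor reprove it.

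\section{Solutions of the Baxter Equation and Their Wronskians}\label{sec:baxter}

Put $g=\Lambda/\hbar$, $\kappa=(\ri g)^N$, $b_k=\ri\tau_k/\hbar$ and $P(s)=\prod_k(s-b_k)$, and note that $\sum_kb_k=0$. With $y=-\ri\hbar s$ and $\psi(s)=\Psi(y)$, equations \eqref{eq:ode} and \eqref{eq:diff} become
\begin{gather}
\cL\phi=0\,,\qquad \cL=P(\partial_x)+\kappa(\re^x+\re^{-x})\,,\label{eq:L}\\
P(s)\psi(s)+\kappa\psi(s+1)+\kappa\psi(s-1)=0\,.\label{eq:rec}
\end{gather}
The coefficients of $\psi(s\pm1)$ are non-zero constants. Hence a solution that is holomorphic in a left or right half-plane continues, one unit at a time, to an entire solution. Polynomial bounds on vertical strips propagate in the same way.

We write
\[
s=r+\ri\xi\,,\qquad w=\re^{2\pi\ri s}\,,\qquad
\omega=\begin{cases}|w|^{-1/2}\,,&\xi\ge0\,,\\ |w|^{(N-1)/2}\,,&\xi<0\,,\end{cases}
\]
so that $|w|=\re^{-2\pi\xi}$. Unless stated otherwise, estimates refer to $|\xi|\to\infty$ and are uniform for bounded $r$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants.

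For two entire solutions $f,h$ of \eqref{eq:rec}, define the Wronskian
\[
[f,h](s)=f(s)h(s+1)-f(s+1)h(s)\,.
\]
By \eqref{eq:rec} it has period $1$, so it is a holomorphic function of $w\in\BC\setminus\{0\}$.

\subsection{Two Special Solutions}

From now on we regard $K_\pm$ as functions of $s$, with $\lambda=-\ri\hbar s$. Define
\[
f_\pm(s)=\re^{-\ri\pi(N/2+1)s}\,Q^\pm(-\ri\hbar s)=\gamma_\pm(s)K_\pm(s)\,,\qquad
\gamma_\pm(s)=\frac{\re^{\ri\pi(N/2-1)s}\,g^{\mp Ns}}{\prod_k\Gamma\bigl(1\mp(s-b_k)\bigr)}\,.
\]

\begin{lemma}\label{lem:f}
The functions $f_\pm$ are entire solutions of \eqref{eq:rec}. For each $s$ we have $f_\pm(s\mp n)\ne0$ for all large integers $n$. Moreover
\begin{equation}\label{eq:fasy}
|f_\pm(s)|\asymp|\xi|^{N(\pm r-1/2)}\,\omega\,.
\end{equation}
\end{lemma}

\begin{proof}
Expanding the tridiagonal determinant gives
\[
K_\pm(s)=\sum_I\prod_{n\in I}\bigl(-a_n^\pm(s)\bigr)\,,\qquad a_n^\pm(s)=\frac{\kappa^2}{P(s\mp n)\,P(s\mp(n+1))}\,,
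\]
where $I$ runs over the finite sets of positive integers with no two consecutive elements. The non-empty sets contribute at most $\exp\bigl(\sum_n|a^\pm_n|\bigr)-1$ in absolute value. So $K_\pm$ is holomorphic away from the points $b_k\pm n$, $n\ge1$. It tends to $1$ as $|\xi|\to\infty$, and also as $r\to\mp\infty$. Separating the sets $I$ that contain $1$, and shifting $s$, we get
\[
K_\pm(s\pm1)=K_\pm(s)-\frac{\kappa^2K_\pm(s\mp1)}{P(s)P(s\mp1)}\,.
\]
The functional equation of $\Gamma$ gives $\kappa\gamma_\pm(s\pm1)=-P(s)\gamma_\pm(s)$. Multiplying the last display by $P(s)\gamma_\pm(s)$ therefore yields \eqref{eq:rec} for $f_\pm$. Since $f_\pm$ is holomorphic in a half-plane, it is entire. For large $n$, neither $\gamma_\pm(s\mp n)$ nor $K_\pm(s\mp n)$ vanishes.

Finally, Stirling's formula $|\Gamma(a+\ri v)|\asymp|v|^{a-1/2}\re^{-\pi|v|/2}$ and $\sum_kb_k=0$ give
\[
|\gamma_\pm(s)|\asymp|\xi|^{N(\pm r-1/2)}\,\re^{N\pi|\xi|/2-\pi(N/2-1)\xi}\,.
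\]
The exponential factor is $\omega$, and $K_\pm\to1$.
\end{proof}

Let $W=[f_+,f_-]$. Up to a factor without zeros, this is the quantum Wronskian of Section~\ref{sec:main}.

\begin{lemma}\label{lem:W}
There are numbers $\Sigma_j$ with $\prod_j\Sigma_j=1$ and a constant $C\ne0$ such that
\begin{equation}\label{eq:W}
W=Cw^{-1}\prod_{j=1}^N(w-\Sigma_j)\,.
\end{equation}
In particular $|W|\asymp\omega^2$. If $\Sigma_j=\re^{2\pi\ri\sigma_j}$, there is a constant $\zeta_j\neq0$ with $f_+=\zeta_jf_-$ on $\sigma_j+\BZ$.
\end{lemma}

\begin{proof}
By \eqref{eq:fasy}, the term $f_+(s)f_-(s+1)$ is smaller than $f_+(s+1)f_-(s)$ by a factor of order $|\xi|^{-2N}$. Using $K_\pm\to1$ and the reflection formula for $\Gamma$, we find
\[
W=-\gamma_+(s+1)\gamma_-(s)\bigl(1+o(1)\bigr)=Cw^{-1}\prod_k(w-\re^{2\pi\ri b_k})\,\bigl(1+o(1)\bigr)
\]
with $C\ne0$, both as $w\to0$ and as $w\to\infty$. Hence $wW/C$ is a monic polynomial of degree $N$ with constant term $(-1)^N$. This proves \eqref{eq:W}.

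The sequences $n\mapsto f_\pm(\sigma_j+n)$ solve the same three-term recurrence and have zero Wronskian. Neither is identically zero, by Lemma~\ref{lem:f}, so they are proportional.
\end{proof}

\subsection{Tempered Solutions}

We call a solution of \eqref{eq:rec} \emph{tempered} if it is entire and polynomially bounded on every vertical strip. We call a pair of polynomials $(p_+,p_-)$ \emph{admissible} if both have degree less than $M$ and
\begin{equation}\label{eq:interp}
\boxed{\,p_+(\Sigma_j)=\zeta_j\,p_-(\Sigma_j)\,,\qquad j=1,\dots,N\,.}
\end{equation}
For an integer $d$, note that $d<M$ means $d\le(N-1)/2$, while $d<N-M$ means $d<(N-1)/2$.

\begin{proposition}\label{prop:class}
The map $\psi\mapsto(p_+,p_-)=([\psi,f_+],[\psi,f_-])$ is a linear bijection from tempered solutions to admissible pairs of polynomials in $w$. Its inverse is
\begin{equation}\label{eq:inverse}
\psi=\frac{p_-f_+}{W}-\frac{p_+f_-}{W}\,.
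\end{equation}
Moreover:
\begin{itemize}
\item[(a)] The term $p_\pm f_\mp/W$ is $O(|\xi|^{N(\mp r-1/2)})$. If $\deg p_\pm<N-M$, it is $O(\re^{-c|\xi|})$ for every $c<\pi$.
\item[(b)] If $\psi$ is bounded on two vertical lines at distance $1$ in the half-plane $\pm r\le0$, then $\deg p_\pm<N-M$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\psi$ be tempered. By \eqref{eq:fasy}, $p_\pm=O(|\xi|^m\omega)$ for some $m$, and $|\xi|$ is only logarithmic in $|w|$. Cauchy's estimates on small and large circles show that the Laurent coefficient of $w^k$ vanishes unless $-\frac12\le k\le\frac{N-1}2$. So $p_\pm$ are polynomials of degree less than $M$. Evaluating the Wronskians at $s=\sigma_j$ gives \eqref{eq:interp}, by Lemma~\ref{lem:W}. Expanding them gives $p_-f_+-p_+f_-=W\psi$, which is \eqref{eq:inverse}.

Conversely, take an admissible pair and define $\psi$ by \eqref{eq:inverse}. The zeros of $W$ are simple and lie on the sets $\sigma_j+\BZ$, where $p_-f_+-p_+f_-$ vanishes by \eqref{eq:interp}. So $\psi$ is entire. Since $p_\pm/W$ are periodic, $\psi$ solves \eqref{eq:rec} and $[\psi,f_\pm]=p_\pm$. By Lemmas~\ref{lem:f} and~\ref{lem:W},
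\[
\Bigl|\frac{p_\pm f_\mp}{W}\Bigr|\le\mathrm{const}\cdot|\xi|^{N(\mp r-1/2)}\,\frac{|p_\pm(w)|}{\omega}\,.
\]
The last factor is bounded. If $\deg p_\pm<(N-1)/2$, it is $O(\re^{-\pi|\xi|})$. This proves (a) and shows that $\psi$ is tempered.

For (b), let $s$ and $s+1$ run along the two lines with $\xi\to-\infty$. There $f_\pm=o(\omega)$ by \eqref{eq:fasy}, so $p_\pm=[\psi,f_\pm]=o(|w|^{(N-1)/2})$ as $w\to\infty$ along a ray.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

There are three steps:
\begin{itemize}
\item Identify $L^2$ solutions with admissible pairs, and rapid decay with a degree bound.
\item Compute the determinant of the linear system \eqref{eq:interp} under that degree bound.
\item Specialize to even and odd $N$.
\end{itemize}

\subsection{From Square-Integrable Solutions to Polynomials}

\begin{proposition}\label{prop:L2}
The Fourier transform $\psi(\ri\xi)=\int_\BR\re^{-\ri\xi x}\phi(x)\,\dd x$ is a linear bijection from the $L^2(\BR)$ solutions of \eqref{eq:L} to the tempered solutions of \eqref{eq:rec}, and hence to admissible pairs. The solution $\phi$ decays rapidly at $\pm\infty$ if and only if $\deg p_\pm<N-M$.
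\end{proposition}

\begin{proof}
\emph{From $\phi$ to $\psi$.} Let $\phi\in L^2(\BR)$ be a solution. The one-sided Laplace transforms
\[
L_\pm(s)=\int_{\pm x>0}\re^{-sx}\phi(x)\,\dd x
\]
are holomorphic for $\pm r>0$ and bounded for $\pm r\ge\epsilon>0$, by the Cauchy--Schwarz inequality. Since $\phi$ is smooth and $\cL\phi=0$, we have $\cL(1_{\pm x>0}\,\phi)=\pm R(\partial_x)\delta$ as distributions, with one polynomial $R$. Test this identity against $\re^{-sx}\theta(\epsilon x)$, where $\theta\in C_c^\infty(\BR)$ equals $1$ near $0$, and let $\epsilon\to0$. Dominated convergence gives
\[
P(s)L_\pm(s)+\kappa L_\pm(s+1)+\kappa L_\pm(s-1)=\pm R(s)\,,\qquad \pm r>1\,.
\]
Solving for $L_\pm(s\mp1)$ continues $L_\pm$, one unit at a time, to an entire function that is polynomially bounded on vertical strips. The terms $\pm R$ cancel in the sum, so $\psi=L_++L_-$ is a tempered solution. By Plancherel's theorem, $L_\pm(\pm\epsilon+\ri\xi)$ converges in $L^2$ to the Fourier transform of $1_{\pm x>0}\,\phi$ as $\epsilon\downarrow0$. Hence $\psi(\ri\xi)$ is the Fourier transform of $\phi$.

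\emph{From $\psi$ to $\phi$.} Let $\psi$ be tempered. By Proposition~\ref{prop:class}(a), $\psi(\ri\xi)=O(|\xi|^{-N/2})$, so it is the Fourier transform of some $\phi\in L^2(\BR)$. For $h\in C_c^\infty(\BR)$, the function $H(s)=\int\re^{sx}h(x)\,\dd x$ is entire and decays faster than any power on vertical strips. Let $\cL^{\mathrm t}=P(-\partial_x)+\kappa(\re^x+\re^{-x})$. Parseval's identity and two contour shifts give
\begin{align*}
2\pi\ri\int_\BR\phi\,\cL^{\mathrm t}h\,\dd x
&=\int_{\ri\BR}\psi(s)\bigl(P(s)H(s)+\kappa H(s+1)+\kappa H(s-1)\bigr)\,\dd s\\
&=\int_{\ri\BR}\bigl(P(s)\psi(s)+\kappa\psi(s-1)+\kappa\psi(s+1)\bigr)H(s)\,\dd s=0\,.
\end{align*}
Thus $\phi$ is a weak solution of \eqref{eq:L}. It is then a classical one, since $\cL$ has smooth coefficients and leading coefficient $1$.

\emph{Decay.} Suppose that $\phi$ decays rapidly at $\pm\infty$. Then the integral defining $L_\pm$ converges absolutely for all $s$, so $\psi$ is bounded on each vertical line with $\pm r<0$. Proposition~\ref{prop:class}(b) gives $\deg p_\pm<N-M$.

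Conversely, suppose that $\deg p_\pm<N-M$. For even $N$ both terms of \eqref{eq:inverse} are exponentially small, because $N-M=M$. For odd $N$ one term is exponentially small and the other is $O(|\xi|^{-N/2})$ for $\pm r\le0$, where $N\ge3$. In both cases $\psi=O(|\xi|^{-3/2})$ on vertical strips in $\pm r\le0$. We may therefore shift the contour in the inversion formula:
\begin{equation}\label{eq:shift}
\phi(x)=\frac{\re^{rx}}{2\pi}\int_\BR\re^{\ri\xi x}\psi(r+\ri\xi)\,\dd\xi\qquad\text{whenever }\pm r\le0\,.
\end{equation}
Hence $|\phi(x)|\le C_r\re^{rx}$ for all such $r$, which is rapid decay at $\pm\infty$.
\end{proof}

\subsection{The Interpolation Determinant}

With $\deg p_-<M$ and $\deg p_+<N-M$, the conditions \eqref{eq:interp} are $N$ linear equations for the $N$ coefficients of $p_-$ and $-p_+$. Their matrix $A$ has the rows
\[
\bigl(\zeta_j,\ \zeta_j\Sigma_j,\ \dots,\ \zeta_j\Sigma_j^{M-1},\ 1,\ \Sigma_j,\ \dots,\ \Sigma_j^{N-M-1}\bigr)\,,\qquad j=1,\dots,N\,.
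\]
Let $V=\prod_{i<j}(\Sigma_j-\Sigma_i)$, and let $\doteq$ denote equality up to a non-zero factor. The Laplace expansion along the first $M$ columns runs over the subsets $S\subset\{1,\dots,N\}$ of size $M$. Each term contains the Vandermonde determinants of $S$ and of its complement. Dividing by $V$ leaves only the pairs $i<j$ that are \emph{split} by $S$, meaning that exactly one of $i,j$ lies in $S$:
\begin{equation}\label{eq:laplace}
\frac{\det A}{V}\doteq\sum_{|S|=M}\ \prod_{i\in S}(-1)^i\zeta_i\prod_{\substack{i<j\\ \text{split}}}\frac1{\Sigma_j-\Sigma_i}\,.
\end{equation}

The vectors $\bs n=\sum_{i\in S}\bs e_i$ run once over $\mathcal W_N\cdot\bs\lambda_M$. The exponent $(\bs n\cdot(\bs e_i-\bs e_j))^2$ equals $1$ for split pairs and $0$ otherwise. By \eqref{eq:dots},
\[
\prod_{i\in S}(-1)^i\zeta_i\doteq\re^{\ri\pi(2\bs\eta-\bs\rho)\cdot\bs n}\,,
\]
with a factor independent of $S$. Next,
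\[
\Sigma_j-\Sigma_i=-\ri\,\re^{\ri\pi(\sigma_i+\sigma_j)}\cdot2\sin\pi(\sigma_i-\sigma_j)\,.
\]
There are $M(N-M)$ split pairs. Each index in $S$ occurs in $N-M$ of them, and each index outside $S$ in $M$ of them. Since $\sum_j\sigma_j=0$, the factors $\re^{\ri\pi(\sigma_i+\sigma_j)}$ multiply to $\re^{\ri\pi(N-2M)\bs\sigma\cdot\bs n}$. Substituting in \eqref{eq:laplace}, we obtain
\begin{equation}\label{eq:det}
\boxed{\,\frac{\det A}{V}\doteq\cD\bigl(2\bs\eta-\bs\rho+(2M-N)\bs\sigma\bigr)\,.}
\end{equation}

\subsection{Square-Integrable Solutions for \texorpdfstring{$N$}{N} Even}

Here $N-M=M$, so every admissible pair obeys the degree bounds used to define $A$. By Proposition~\ref{prop:L2}, a non-zero $L^2$ solution exists if and only if $\det A=0$. By \eqref{eq:det}, this is \eqref{eq:even}.

Proposition~\ref{prop:L2} also shows that every such solution decays rapidly at both ends. To get the stated rate, start from $\psi=O(\re^{-|\xi|})$ on $|r|\le1$ and apply \eqref{eq:rec} repeatedly. This gives a constant $C$ with
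\[
|\psi(\pm n+\ri\xi)|\le C^{n+1}(n+|\xi|)^{Nn}\,\re^{-|\xi|}\,,\qquad n\ge1\,,\quad\xi\in\BR\,.
\]
We have $\int_\BR(n+|\xi|)^{Nn}\re^{-|\xi|}\,\dd\xi\le2\re^n(Nn)!$. So \eqref{eq:shift}, with $r=-n\operatorname{sgn}x$, yields
\[
|\phi(x)|\le B\bigl(Bn^N\re^{-|x|}\bigr)^n
\]
for a constant $B$ independent of $n$ and $x$. For large $|x|$ choose $n=\lfloor(\re^{|x|-1}/B)^{1/N}\rfloor$. Then $|\phi(x)|\le B\re^{-n}$, which completes Part~I.

\subsection{Square-Integrable Solutions for \texorpdfstring{$N$}{N} Odd}

Now $2M-N=1$.

\paragraph{Case 1: Rapid Decay at $+\infty$.} By Proposition~\ref{prop:L2}, these solutions correspond to the admissible pairs with $\deg p_+<N-M$, that is, to the kernel of $A$. By \eqref{eq:det}, the kernel is non-zero if and only if \eqref{eq:odd1} holds.

\paragraph{Case 2: Rapid Decay at $-\infty$.} The bounds are now $\deg p_+<M$ and $\deg p_-<N-M$. Writing \eqref{eq:interp} as $p_-(\Sigma_j)=\zeta_j^{-1}p_+(\Sigma_j)$ gives the system of Case~1 with $\bs\eta$ replaced by $-\bs\eta$. The condition is therefore \eqref{eq:odd2}, and Theorem~\ref{thm} is proved. \qed

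\medskip
If rapid decay is imposed at neither end, \eqref{eq:interp} has $N+1$ unknowns and only $N$ equations. This recovers the remark of \cite{BGR} that for odd $N$ an $L^2$ solution always exists.

\section{Proof of Corollary}\label{sec:cor}

Recall that $\Re y=\hbar\xi$ and $\Im y=-\hbar r$. Suppose that a non-zero entire solution is bounded on every horizontal strip within a half-plane $\pm\Im y>\alpha_0$. By \eqref{eq:rec} it is tempered, and Proposition~\ref{prop:class}(b) gives $\deg p_\pm<N-M$. We have just seen that a non-zero admissible pair with this bound exists if and only if the relevant quantization condition holds.

Conversely, such a pair defines a non-zero entire solution by \eqref{eq:inverse}. For even $N$, Proposition~\ref{prop:class}(a) gives the exponential bound of Part~I. For odd $N$ it gives $\psi=O(|\xi|^{N(\pm r-1/2)})$, which is \eqref{eq:power}. These bounds imply the required boundedness on strips, and the $L^2$ and $L^1$ regions are read off from the exponent in \eqref{eq:power}. \qed

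\section{Outlook}\label{sec:outlook}

We have shown that the $L^2$ solutions of \eqref{eq:ode} are parametrized by pairs of polynomials solving the interpolation problem \eqref{eq:interp}. The three conditions of Theorem~\ref{thm} state that this problem has a non-zero solution with prescribed degrees, and the dimension of each solution space is the corank of the corresponding matrix.

The Toda condition $\zeta_1=\dots=\zeta_N$ says that \eqref{eq:interp} can be solved by non-zero constants. Intermediate degree bounds are thus natural candidates for the intermediate spectral problems proposed in \cite{BGR}. We have not examined whether the two families agree.

\appendix

\section{Root System Conventions}\label{app:roots}

The weights $\bs e_1,\dots,\bs e_N$ of the fundamental representation of $\mathfrak{su}(N)$ satisfy $\sum_i\bs e_i=0$ and $\bs e_i\cdot\bs e_j=\delta_{ij}-1/N$. The Weyl group $\mathcal W_N$ permutes them. The positive roots, fundamental weights and Weyl vector are
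\[
\Delta_+=\{\bs e_i-\bs e_j: i<j\}\,,\qquad \bs\lambda_k=\sum_{i=1}^k\bs e_i\,,\qquad
\bs\rho=\frac12\sum_{\bs\alpha\in\Delta_+}\bs\alpha=\sum_{i=1}^N\Bigl(\frac{N+1}2-i\Bigr)\bs e_i\,.
\]
Thus $\bs\sigma\cdot(\bs e_i-\bs e_j)=\sigma_i-\sigma_j$. For $\bs n=\sum_{i\in S}\bs e_i$ with $|S|=M$,
\begin{equation}\label{eq:dots}
\bs\sigma\cdot\bs n=\sum_{i\in S}\sigma_i\,,\qquad
\bs\eta\cdot\bs n=\sum_{i\in S}\eta_i-\frac MN\sum_{i=1}^N\eta_i\,,\qquad
\bs\rho\cdot\bs n=\frac{M(N+1)}2-\sum_{i\in S}i\,.
\end{equation}

\section{Floquet Solutions and Coinciding Multipliers}\label{app:floquet}

The proof above does not use this appendix.

\paragraph{Floquet solutions.} The numbers $f_\pm(\sigma_j\mp n)$ decay factorially as $n\to+\infty$, and the two sequences $f_\pm(\sigma_j+n)$ are proportional. Hence the series
\[
\sum_{n\in\BZ}f_\pm(\sigma_j+n)\,\re^{(\sigma_j+n)x}
\]
converge for all $x\in\BC$, and by \eqref{eq:rec} they solve \eqref{eq:L}. Both are multiplied by $\Sigma_j$ under $x\to x+2\pi\ri$, and their ratio is $\zeta_j$. Up to a shift of $x$ they are the Floquet solutions $F_j^{(0)}$ and $F_j^{(\infty)}$ of \cite{BGR,BRT}. This is the meaning of $\bs\sigma$ and $\bs\eta$ as monodromy data.

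\paragraph{Coinciding multipliers.} Lemmas~\ref{lem:f} and~\ref{lem:W} do not require the $\Sigma_j$ to be distinct. Let $D(w)=\prod_j(w-\Sigma_j)$. For each root of $D$, of multiplicity $m$ say, use Lemma~\ref{lem:f} to choose a point $s=\sigma$ above it with $f_-(\sigma)\ne0$. By Hermite interpolation there is a polynomial $Z(w)$ such that
\[
h=f_+-Z(w)f_-
\]
vanishes to order at least $m$ at each chosen point. Since $[h,f_-]=W$ and $f_-(\sigma)\ne0$, it vanishes to order at least $m$ at $\sigma+1$ as well. By \eqref{eq:rec} it does so on all of $\sigma+\BZ$, so $h/W$ is entire. The identities
\[
[\psi,f_+]-Z\,[\psi,f_-]=W\,[\psi,h/W]\,,\qquad p_-f_+-p_+f_-=p_-h-(p_+-Zp_-)f_-
\]
then show that Proposition~\ref{prop:class} holds with \eqref{eq:interp} replaced by
\[
p_+\equiv Zp_-\pmod D\,.
\]
The proof of Proposition~\ref{prop:L2} is unchanged. The matrix $A$ is replaced by the matrix $\widetilde A$ whose columns are the coefficients of the remainders of $Z,Zw,\dots,Zw^{M-1},1,w,\dots,w^{N-M-1}$ modulo $D$.

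For fixed $Z$, the determinant of $\widetilde A$ is a polynomial in the nodes $\Sigma_j$. For distinct nodes and $\zeta_j=Z(\Sigma_j)$, the matrix $A$ is the Vandermonde matrix times $\widetilde A$, so $\det\widetilde A=\det A/V$. The factor omitted in \eqref{eq:det} is continuous and non-zero. Hence Theorem~\ref{thm} and Corollary~\ref{cor} hold for all $u_k$, provided $\cD$ is read as its limit when distinct nodes, carrying the values of $Z$, merge. For Case~2 one exchanges the roles of $f_+$ and $f_-$.

\end{document}
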